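\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bp}{\mathbf{p}}

\begin{document}

\title{Gauge anomalies of a Lorentz-violating quantum electrodynamics at finite coefficients: An all-orders criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The minimal Lorentz- and $CPT$-violating extension of quantum electrodynamics has been found free of gauge anomalies when expanded in its coefficients for Lorentz violation. Here the coefficients are kept exact and may be large, provided the theory admits a Wick rotation with ordinary power counting. We prove that the gauge Ward identities can be imposed to all loop orders if and only if $\sum_f q_f^3N_f=0$, where $q_f$ is the charge of a fermion species and $N_f$ is the winding number of its kinetic operator. For a Dirac field we show that $N$ takes exactly the values $0$, $\pm2$, and $\pm4$. It vanishes when the derivative coefficients have operator norm less than one, and this bound is optimal. The model is thus anomaly-free in an explicit finite region of coefficients and anomalous in others, despite its vectorlike coupling.
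\end{abstract}

\maketitle

\section{Introduction}

Lorentz symmetry may be only an approximate property of nature, with small departures left over from physics at the Planck scale. The standard model extension (SME) of Colladay and Kosteleck\'y \cite{sme} describes such departures by constant background coefficients. In vacuum these coefficients are tightly bounded \cite{data}. The same Lagrangians also describe quasiparticles in semimetals \cite{semimetals}, where nothing forces them to be small. In both settings one needs to know for which coefficients gauge invariance survives quantization.

For the minimal extension of quantum electrodynamics (QED), one-loop renormalization was carried out in Ref.~\cite{klp}. Del Cima \textit{et al.}\ \cite{delcima} listed the candidate anomalies and excluded them in $C$- or $PT$-invariant models. They pointed out that no nonrenormalization theorem was available in general. Franco and Gomes \cite{fg} showed that the three-photon vertex has no anomaly at one loop and at first order in the coefficients (see also Ref.~\cite{vcs}), and conjectured that no coefficient contributes at any order. Santos and Sobreiro \cite{ss} then concluded by algebraic renormalization that anomalies are absent at all loop orders. They treat the coefficients as external sources in a Lorentz-invariant theory, and the candidate breakings they list are at most linear in those sources. All these works use Lorentz-invariant propagators, so they do not decide what happens at a given finite value of the coefficients.

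Here we answer that question. We put all the coefficients in the propagators, assume no discrete symmetry, and obtain a necessary and sufficient condition for the Ward identities to hold to all loop orders. The condition involves one integer per fermion species, and we determine all its possible values for a Dirac field. The conjecture of Ref.~\cite{fg} holds exactly, without expansion, in a ball of coefficients whose optimal radius we find. It does not extend to all coefficients.

Several ideas used below are known. Momentum-space winding numbers govern the chiral anomaly of fermions in external fields \cite{volovik,yy,zubkov}. Regulating the photon so that only single fermion loops diverge is the method of Adler and Bardeen \cite{ab}, and removing the cutoffs in succession appears in Ref.~\cite{fhrw}. Our ultraviolet estimates adapt the flow-equation arguments of Refs.~\cite{polchinski,kks,kmr}.

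Section \ref{framework} defines the model and its regularization. Section \ref{anomalies} states and proves the results and compares them with related work. Section \ref{summary} gives a summary.

\section{Framework}
\label{framework}

\subsection{QED extension}

For fermion species $f$ with charges $eq_f$, the action is \cite{sme}
\begin{equation}\label{action}
\mathcal S=\int d^4x\Big[\sum_f\overline\psi_f(i\Gamma_f^\mu D_\mu-M_f)\psi_f-\tfrac14F^{\mu\nu}F_{\mu\nu}-\tfrac14(k_F)_{\mu\nu\rho\sigma}F^{\mu\nu}F^{\rho\sigma}+(k_{AF})_\mu A_\nu\widetilde F^{\mu\nu}\Big],
\end{equation}
with $D_\mu=\partial_\mu+ieq_fA_\mu$. Omitting the label $f$, we have $\Gamma^\mu=\gamma^\mu+\Gamma_1^\mu$ and
\begin{align}
\Gamma_1^\mu&=c^{\lambda\mu}\gamma_\lambda+d^{\lambda\mu}\gamma_5\gamma_\lambda+e^\mu+if^\mu\gamma_5+\tfrac12g^{\kappa\lambda\mu}\sigma_{\kappa\lambda},\nonumber\\
M&=m+im_5\gamma_5+a_\mu\gamma^\mu+b_\mu\gamma_5\gamma^\mu+\tfrac12H_{\mu\nu}\sigma^{\mu\nu}.
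\end{align}
As the real coefficients vary, $\alpha^\mu=\gamma^0\Gamma^\mu$ and $\mathcal M=\gamma^0M$ run over all Hermitian $4\times4$ matrices. The model of Ref.~\cite{fg} has one species with $q=1$. The size of the matrices is irrelevant until Section \ref{values}, so mixing among flavors of equal charge is also covered.

We call the coefficients \emph{admissible} if:
\begin{itemize}
\item[(i)] $\alpha^0$ is positive definite for each species;
\item[(ii)] $h(\bp)=\alpha^jp_j$ is invertible for each species and all real $\bp\neq0$;
\item[(iii)] the energy density of the two terms quadratic in $F$ is positive definite in $(\mathbf E,\mathbf B)$.
\end{itemize}
These are open conditions, and standard QED satisfies them. They do not restrict $M$ or $k_{AF}$. We assume them throughout.

After Wick rotation, with $\gamma^0$ absorbed in $\overline\psi$, the fermion Lagrangian is $\overline\psi Q_A\psi$, where
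\begin{equation}
Q_A=Q(-i\partial+eqA),\qquad Q(p)=P(p)+\mathcal M,\qquad P(p)=i\alpha^0p_4+h(\bp).
\end{equation}
Since $\operatorname{Im}(v^\dagger Qv)=p_4\,v^\dagger\alpha^0v$, both $Q(p)$ and $P(p)$ are invertible when $p_4\neq0$. By (ii), $P(p)$ is invertible for all real $p\neq0$. It therefore has an integer winding number, and we define
\begin{equation}\label{winding}
N=\frac1{24\pi^2}\oint_{S^3}\tr\,(P^{-1}\dd P)^3,\qquad\mathcal N=\sum_fq_f^3N_f .
\end{equation}
We call a species \emph{gapped} if $Q(p)$ is invertible for all real $p$. In that case $\tr(Q^{-1}\dd Q)^3$ is a closed form on all of $\mathbb R^4$, so $N=0$. We do not assume a gap.

We add a gauge-fixing term and an infrared (IR) photon mass,
\begin{equation}
\mathcal S_{\rm GF+IR}=\int d^4x\Big[\frac1{2\xi}(\partial\cdot A)^2+\frac{\mu^2}2A^2\Big],\qquad\xi>0 .
\end{equation}
Wick rotation makes the $E_iB_j$ terms of the Lagrangian imaginary, and by (iii) the remaining $F^2$ terms are positive definite. The Hermitian part of the photon kernel $K(p)$ is thus at least $c_1p^2-c_2|p|+\mu^2$, with $c_1>0$ and with $c_2=0$ if $k_{AF}=0$. We take any $\mu>0$ for which $K(p)$ is invertible at all real momenta. Every $\mu>0$ qualifies if $k_{AF}=0$, and every large $\mu$ does otherwise.

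\subsection{Setup for all-orders evaluations}

Gapless fermions need an IR regulator that respects gauge invariance. We use a Euclidean four-torus of side $L\geq1$ (in fixed units), with fermions antiperiodic in time. Then $p_4\neq0$ for every fermion mode, and the exact propagator $Q^{-1}$ exists.

Let $\chi(p)$ be a smooth function with values in $[0,1]$, equal to $1$ for $|p|\leq1$ and to $0$ for $|p|\geq2$. The regularized propagators are
\begin{equation}\label{props}
G(p)=\chi(p/\Lambda)\,Q(p)^{-1},\qquad D_\kappa(p)=\chi(p/\kappa)\,K(p)^{-1}.
\end{equation}
The vertex functional $\Gamma=\sum_l\hbar^l\Gamma^{(l)}$ is the free action plus the sum of one-particle irreducible graphs built with (\ref{props}). It is a formal series in $\hbar$ and in the fields, but it is not expanded in any coefficient. A family of functionals is said to converge if each Fourier kernel converges at each set of allowed momenta.

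A \emph{local} functional is the integral of a polynomial in the fields and their derivatives, with constant coefficients. Let $\mathcal C$ be the space of local functionals of dimension at most four that conserve the number of each species. Field-independent terms are ignored. A polynomial kernel is fixed by its values on the momentum lattice. Since $\mathcal C$ is finite-dimensional, convergence of its elements on one torus is equivalent to convergence of their coefficients.

Gauge transformations act by $\delta_\omega A=\partial\omega$, $\delta_\omega\psi=-ieq\omega\psi$, and $\delta_\omega\overline\psi=ieq\omega\overline\psi$. Absence of anomalies means
\begin{equation}\label{ward}
\delta_\omega\Gamma=\delta_\omega\mathcal S_{\rm GF+IR},\qquad\text{that is,}\qquad\delta_\omega\Gamma^{(l)}=0\quad\text{for all }l\geq1 .
\end{equation}
This contains the Ward-Takahashi identity and the transversality of all radiative corrections to photon vertices. In the notation of Ref.~\cite{fg}, it says that $\lambda^{(1)},\dots,\lambda^{(7)}$ vanish at every order.

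\section{Determining the anomalies}
\label{anomalies}

In this section we prove three statements for admissible coefficients.

\begin{itemize}
\item[(A)] With suitable local counterterms, the pure-photon part of the one-loop functional obeys
\begin{equation}\label{A}
\delta_\omega\Gamma^{(1)}=-\frac{ie^3\mathcal N}{96\pi^2}\int d^4x\;\omega\,\varepsilon_{\mu\nu\rho\sigma}F_{\mu\nu}F_{\rho\sigma}.
\end{equation}
If $\mathcal N\neq0$, no local counterterm removes the right-hand side.

\item[(B)] If $\mathcal N=0$, there are counterterms in $\mathcal C$, independent of $L$, for which every $\Gamma^{(l)}$ converges as $\Lambda\to\infty$ and then $\kappa\to\infty$. The limit satisfies (\ref{ward}). If all species are gapped, the limit $L\to\infty$ also exists and satisfies (\ref{ward}).

\item[(C)] For a four-component field, the possible values of $N$ are exactly $0,\pm2,\pm4$. Moreover, $N=0$ whenever
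\begin{equation}\label{norm}
\|\Gamma_1\|\equiv\max_{|p|=1}\big\|i\Gamma_1^0p_4+\Gamma_1^jp_j\big\|<1 ,
\end{equation}
where the matrix norm is the operator norm. The constant $1$ cannot be increased.
\end{itemize}

\subsection{Possible anomalies of the fermion loop}
\label{possible}

Consider one species and absorb $eq$ in $A$ and $\omega$. In this subsection and the next, $\chi$ stands for $\chi(p/\Lambda)$. The closed fermion loops sum to
\begin{equation}
W_\Lambda[A]=\Tr\ln(1+GV),\qquad V=P(A),
\end{equation}
and contribute $-W_\Lambda$ to $\Gamma^{(1)}$. Using $\delta_\omega V=i[Q_A,\omega]$ and $GQ=QG=\chi$, we get
\begin{equation}\label{variation}
\delta_\omega W_\Lambda=i\sum_{n\geq1}(-1)^n\Tr\,\omega\big[(1-\chi)(VG)^n-(GV)^n(1-\chi)\big].
\end{equation}
Every trace here is a finite sum.

Call a one-loop expression a \emph{shell term} if, at fixed external momenta $k$ and large $\Lambda$, its cutoff factors confine the loop momentum to $\Lambda/2\leq|p|\leq3\Lambda$. With $n$ photons, its kernel has the form
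\begin{equation}
L^{-4}\sum_p\Lambda^{-n}\,\varphi(p/\Lambda;\,k/\Lambda,\,\mathcal M/\Lambda).
\end{equation}
Here $\varphi$ is compactly supported in its first argument, and it is smooth when the other arguments are small because $P$ is invertible on the shell. By Poisson summation, the sum differs from $\int_p\equiv\int d^4p/(2\pi)^4$ by less than any inverse power of $\Lambda$. Taylor expansion to order $4-n$ in the last two arguments then gives
\begin{equation}\label{shell}
\text{shell term}=\text{local functional of dimension at most four}+O(1/\Lambda).
\end{equation}
The local part does not depend on $L$ and is absent for $n>4$.

The derivative $\Lambda\partial_\Lambda W_\Lambda$ is a shell term. Integrating it, we find $C_\Lambda\in\mathcal C$ such that $W_\Lambda-C_\Lambda$ converges to a functional $W$. Expression (\ref{variation}) is also a shell term, since it contains both $\chi$ and $1-\chi$. Hence $\mathcal A(\omega)=\delta_\omega W$ is local and of dimension at most four, with $\omega$ of dimension zero. It vanishes for constant $\omega$, and as a variation it obeys the Wess-Zumino condition \cite{wz}. Therefore
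\begin{equation}\label{wzc}
\mathcal A(\omega)=\int d^4x\,\partial_\mu\omega\,\mathcal J^\mu(A),\qquad\delta_{\omega_2}\mathcal A(\omega_1)=\delta_{\omega_1}\mathcal A(\omega_2),
\end{equation}
with $\mathcal J^\mu$ a polynomial of dimension at most three. We call a part of $\mathcal A$ \emph{trivial} if it is the variation of an element of $\mathcal C$. There are three cases.

\emph{Terms linear in $A$.} Outside a large ball, which is a simply connected region, $\phi=\ln\det Q$ is single-valued and $\tr Q^{-1}P(a)=a\cdot\partial\phi$. For $A=ae^{ikx}$ and $\omega=e^{-ikx}$, a shift of the loop momentum brings the $n=1$ kernel of (\ref{variation}) to the form
\begin{equation}
-i\int_p\chi(p)\,[\chi(p-k)-\chi(p+k)]\;a\cdot\partial\phi .
\end{equation}
This is odd in $k$. Its linear term is $i\int_p(k\cdot\partial\chi^2)(a\cdot\partial\phi)$. Extending $\phi$ smoothly into the ball and integrating by parts shows that this term is symmetric in $k$ and $a$. It is therefore the variation of a mass term. The cubic term is $a_\nu y^\nu(k)$, with $y$ homogeneous of degree three. Euler's identity gives $y^\nu=k_\mu Y^{\mu\nu}$, where
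\begin{equation}
Y^{\mu\nu}=\tfrac12(\partial^\mu y^\nu+\partial^\nu y^\mu)-\tfrac16\partial^\mu\partial^\nu(k\cdot y).
\end{equation}
This kernel is symmetric and even in $k$, so it defines a quadratic counterterm. Both terms are trivial.

\emph{Terms in $\mathcal J^\mu$ with two or three fields and no derivative.} Write $\mathcal J^\mu=t^{\mu\nu\cdots}A_\nu\cdots$, with $t$ symmetric in the indices of the fields. In (\ref{wzc}) at least one field remains, so the momenta of $\omega_1$ and $\omega_2$ are independent. The condition then makes $t$ symmetric in $\mu\nu$, hence totally symmetric. The term is trivial, with counterterm proportional to $\int A_\mu\mathcal J^\mu$.

\emph{The term $\mathcal J^\mu=t^{\mu\nu\rho\sigma}A_\nu\partial_\rho A_\sigma$.} Regard $t$ as a four-linear form. Give $\omega_1$ and $\omega_2$ momenta $x$ and $y$, and give $A$ polarization $z$. The part of (\ref{wzc}) linear in $x$ reads
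\begin{equation}\label{tensor}
t(x,y,y,z)-t(x,z,y,y)-t(y,x,y,z)=0 .
\end{equation}
At fixed $\rho$ we can write $t=u+v$, with $u$ symmetric in $\nu\sigma$ and $v$ antisymmetric in $\mu\sigma$. Indeed, these two spaces of three-index tensors meet only in zero, and their dimensions are $40$ and $24$. Split further $v=v_0+v_1$, where $v_1$ is the part antisymmetric in $\mu\nu\sigma$. The cyclic sum of $v_0$ over these three indices vanishes. It follows that its current is the Euler-Lagrange derivative of $\frac13\int v_0^{\mu\nu\rho\sigma}A_\mu A_\nu\partial_\rho A_\sigma$, so $v_0$ is trivial. For $u+v_1$, Eq.~(\ref{tensor}) becomes
\begin{equation}
3v_1(x,y,y,z)=u(y,x,y,z).
\end{equation}
Under $x\leftrightarrow z$ the left side is odd and the right side is even, so both vanish. Thus $u$ is antisymmetric in $\mu\rho$, and its current $\frac12\partial_\rho(u^{\mu\nu\rho\sigma}A_\nu A_\sigma)$ is identically conserved. Likewise $v_1$ is antisymmetric in all four indices.

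Absorbing the trivial terms in $C_\Lambda$, we are left with a single constant $r$:
\begin{equation}\label{onlyr}
\delta_\omega W=r\int\omega\;\dd A\wedge\dd A .
\end{equation}

\subsection{Three-photon vertex at finite coefficients}
\label{vertex}

Take $A=a_1e^{ik_1x}+a_2e^{ik_2x}$. In the kernel of $\delta_\omega W$, keep the part linear in each of $k_1,a_1,k_2,a_2$ and antisymmetrize in these four vectors. Applied to (\ref{onlyr}), this projection gives $-2r\,\Delta$, where $\Delta=\det(k_1,a_1,k_2,a_2)$.

The projection annihilates the variation of every local functional, of any dimension. Only a term $\int t^{\mu\nu\rho\sigma}A_\mu A_\nu\partial_\rho A_\sigma$ could contribute, and its tensor is symmetric in $\mu\nu$. So $r$ is independent of counterterms and can be read from (\ref{variation}).

After a shift of the loop momentum in the second term, the $n=2$ kernel is
\begin{align}
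i\int_p\tr\Big\{&[1-\chi(p+k_1+k_2)]\,P(a_1)G(p+k_2)P(a_2)G(p)\nonumber\\
&-[1-\chi(p-k_2)]\,G(p+k_1)P(a_1)G(p)P(a_2)\Big\}+(1\leftrightarrow2).
\end{align}
We expand to first order in each $k_i$. Terms in which both derivatives act on cutoff functions are symmetric in $k_1,k_2$ and drop out. With $\theta=Q^{-1}\dd Q$, so that $\theta(a)=Q^{-1}P(a)$, what remains is
\begin{equation}\label{bilinear}
i\int_p\chi^2\tr\Big\{(k_1\cdot\partial\chi)\,\theta(a_1)\theta(k_2)\theta(a_2)+(k_2\cdot\partial\chi)\,\theta(k_1)\theta(a_1)\theta(a_2)\Big\}+(1\leftrightarrow2).
\end{equation}
In each of these four terms the vectors appear in an even permutation of $(k_1,a_1,k_2,a_2)$. The form $\tr\theta^3$ is closed, and its integral over a large sphere is $24\pi^2N$ because $Q$ is homotopic to $P$ there. Since $\chi^3$ falls from one to zero across the shell, the projection of (\ref{bilinear}) is
\begin{equation}
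\frac{4i\,\Delta}{3\cdot4!\,(2\pi)^4}\int\dd(\chi^3)\wedge\tr\theta^3=\frac{i\,\Delta}{18\,(2\pi)^4}\,(-24\pi^2N)=-\frac{iN}{12\pi^2}\,\Delta .
\end{equation}
Restoring the charge, we obtain
\begin{equation}\label{oneloop}
\delta_\omega W=\frac{i(eq)^3N}{24\pi^2}\int\omega\;\dd A\wedge\dd A .
\end{equation}
Summing over species proves (A).

At higher orders the fermion loops also carry insertions of a gauge-invariant counterterm $\overline\psi R(-i\partial+eqA)\psi$, where $R(p)$ is a matrix polynomial of degree one. We need (\ref{oneloop}) in that case too. Let the coefficients of $R$ be small complex numbers. Summing the insertions replaces the vertex by that of $Q+R$, and $G$ by $\chi(Q+\chi R)^{-1}$. This propagator agrees with $\chi(Q+R)^{-1}$ outside $\Lambda\leq|p|\leq2\Lambda$. The loops built with the two propagators thus differ by a shell term, whose local part we add to $C_\Lambda$.

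The derivation of (\ref{oneloop}) used invertibility but not Hermiticity, so it applies to $Q+R$, which has the same winding number as $Q$. We obtain $C_\Lambda(R)\in\mathcal C$, independent of $L$, and a limit $W(R)$ whose variation is (\ref{oneloop}) \emph{independently of $R$}. The counterterms were constructed by fixed linear operations, so they are holomorphic in $R$. All estimates are uniform near $R=0$. By Cauchy's formula the conclusion holds for each Taylor coefficient in $R$, and hence when $R=\sum_{l\geq1}\hbar^lR_l$ is a formal series.

\subsection{Power counting with exact propagators}
\label{counting}

We next establish the renormalization statement that we need, since the usual references assume Lorentz-invariant propagators. Consider any sequence of cutoffs $\Lambda,\kappa\to\infty$ with counterterms $\sum_{m\geq1}\hbar^mB_m$, where $B_m\in\mathcal C$ does not depend on $L$.

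\begin{itemize}
\item[(P)] If $\Gamma^{(m)}$ converges on one torus for all $m<l$, then these functionals converge on every torus. Moreover, there is a sequence $C\in\mathcal C$ such that $\Gamma^{(l)}+C$ converges on every torus.
\end{itemize}

Fix $s_0\geq2$ such that $Q(p)$ is invertible for $|p|\geq s_0$. For $s\geq s_0$, let $\mathcal G^s$ denote either propagator in (\ref{props}) multiplied by $1-\chi(p/s)$. Then $\partial_s\mathcal G^s$ is supported in $s\leq|p|\leq2s$. For a field of dimension $d=1$ or $3/2$, and uniformly in the cutoffs,
\begin{equation}\label{propbound}
|\partial_p^w\partial_s\mathcal G^s|\leq c_w\,s^{2d-5-|w|}.
\end{equation}

We work first on $\mathbb R^4$. Let $\mathcal V^s_{m,n}$ be the sum of amputated connected graphs of order $\hbar^m$ with $n$ legs and propagators $\mathcal G^s$. For $s\geq2\max(\Lambda,\kappa)$ it reduces to the bare vertex. Differentiating the propagators gives Polchinski's equation \cite{polchinski},
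\begin{equation}\label{flow}
\partial_s\mathcal V^s_{m,n}(p)=\int_k\partial_s\mathcal G^s(k)\,\mathcal V^s_{m-1,n+2}(k,-k,p)+\sum_{\substack{m_1+m_2=m\\ n_1+n_2=n+2}}\mathcal V^s_{m_1,n_1}\,\partial_s\mathcal G^s\,\mathcal V^s_{m_2,n_2},
\end{equation}
where signs, symmetry factors, and sums over indices and leg assignments are suppressed. Because $\mathcal V_{0,n}=0$ for $n\leq2$, every pair on the right precedes $(m,n)$ in lexicographic order.

Let $\rho_m\in\mathcal C$ be the Taylor part of dimension at most four of $\mathcal V_m^{s_0}$ at zero momentum. Suppose that $\rho_m$ converges for $m\leq l$. We claim that for $m\leq l$
\begin{equation}\label{bound}
|\partial_p^w\mathcal V^s_{m,n}(p)|\leq s^{4-D-|w|}\,\mathcal P(\ln s,|p|/s).
\end{equation}
Here $D$ is the total dimension of the legs, and $\mathcal P$ denotes a polynomial with nonnegative, cutoff-independent coefficients, which may depend on $m,n,w$.

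By (\ref{propbound}) and induction, $\partial_p^w$ of the right side of (\ref{flow}) is at most $s^{3-D-|w|}\mathcal P$. If $D+|w|>4$, we integrate down from $s=\infty$, where this derivative of the bare vertex vanishes. If $D+|w|\leq4$, we integrate up from $s_0$ at $p=0$, with initial value given by $\rho_m$. Taylor's formula, applied in order of decreasing $|w|$, then reaches $p\neq0$. This proves (\ref{bound}). The same induction, with dominated convergence, shows that all $\partial_p^w\mathcal V^s_{m,n}$ converge. Their limits depend only on the limits of the $\rho_m$.

We now compare with the torus, as in Ref.~\cite{kmr}. Let $\mathcal V+\mathcal E$ be the same graphs with loop sums in place of integrals. Then $\mathcal E$ vanishes for large $s$. Subtracting the two flow equations, each term of $\partial_s\mathcal E_{m,n}$ either contains an earlier $\mathcal E$ or is the difference between the sum and the integral of $\partial_s\mathcal G^s\,\mathcal V_{m-1,n+2}$. By Poisson summation and (\ref{bound}), that difference is smaller than any power of $1/(Ls)$, up to a polynomial in $|p|/s$. Integrating down from $s=\infty$ gives, inductively,
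\begin{equation}\label{torus}
|\mathcal E^s_{m,n}(p)|\leq(Ls)^{-j}\,\mathcal P_j(|p|/s)\qquad\text{for every }j .
\end{equation}
Dominated convergence again shows that $\mathcal E$ converges.

The omitted part of each propagator involves finitely many torus modes. Each kernel of $\Gamma^{(m)}$ is therefore a finite sum of products of propagators and kernels of $\mathcal V^{s_0}+\mathcal E^{s_0}$ of order at most $m$. So convergence of $\rho_m$ for $m\leq l$ implies convergence of $\Gamma^{(m)}$ for $m\leq l$ on every torus.

To finish, note that adding $C$ to $B_l$ adds $C$ to $\Gamma^{(l)}$. It also adds $C$ to $\rho_l$, because $\mathcal G^{s_0}$ vanishes near zero momentum. If $\rho_m$ converges for $m<l$, the choice $C=-\rho_l$ therefore shows that $\Gamma^{(l)}-\rho_l$ converges on every torus. If $\Gamma^{(l)}$ itself converges on one torus, then $\rho_l$ converges. Induction on $l$ proves (P), and shows that the limits on one torus fix the limits of all the $\rho_m$.

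If all species are gapped, the omitted parts of the propagators are smooth and compactly supported on $\mathbb R^4$. The sums over them are then Riemann sums. Together with (\ref{torus}), this shows that the renormalized kernels tend to smooth functions as $L\to\infty$, uniformly on bounded sets of momenta.

\subsection{Multiloop contributions}

Assume $\mathcal N=0$ and keep $\kappa$ fixed. Add to the action a series $\sum_{l\geq1}\hbar^l\mathcal S_l$ with arbitrary \emph{gauge-invariant} $\mathcal S_l\in\mathcal C$. It consists of a pure-photon part $\mathcal S_\gamma$ and of terms $\overline\psi_fR_f(-i\partial+eq_fA)\psi_f$. Add also the counterterm $\hbar\sum_fC_{\Lambda,f}(R_f)$ of Section \ref{vertex}, expanded in $\hbar$.

Integrate out the fermions with sources $\eta,\overline\eta$, and integrate the photon around a background $A$. The photon propagator has finitely many modes, so the limit $\Lambda\to\infty$ can be taken term by term. It gives
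\begin{equation}\label{Z}
Z[A,\eta,\overline\eta]=\exp\Big(\frac\hbar2\,\frac\delta{\delta A}D_\kappa\frac\delta{\delta A}\Big)\exp\Big\{\sum_f\Big[W_f(R_f)+\frac1\hbar\,\overline\eta_f\,(Q_f+R_f)_A^{-1}\,\eta_f\Big]-\frac1\hbar\,\mathcal S_\gamma\Big\}.
\end{equation}
Let $\eta$ transform like $\psi$. The source terms and $\mathcal S_\gamma$ are then gauge invariant. So is $\sum_fW_f(R_f)$, by (\ref{oneloop}) and $\mathcal N=0$, whatever the $R_f$ are. The first exponential commutes with shifts of $A$. Hence $Z$ is gauge invariant.

Let $\Gamma_\kappa=\lim_{\Lambda\to\infty}\Gamma$. Apart from the free photon action, $\Gamma_\kappa[A,\psi,\overline\psi]$ is the stationary value of
\begin{equation}
-\hbar\ln Z[A+A',\eta,\overline\eta]-\tfrac12A'D_\kappa^{-1}A'+\overline\eta\psi+\overline\psi\eta
\end{equation}
with respect to $\eta$, $\overline\eta$, and $A'$ in the range of $D_\kappa$. This Legendre transform preserves the invariance. Thus
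\begin{equation}\label{wardkappa}
\delta_\omega\Gamma_\kappa^{(l)}=0\qquad\text{for all }l\geq1,\text{ all }\kappa,\text{ and all invariant }\mathcal S_m .
\end{equation}

It remains to choose the $\mathcal S_l$ so that $\kappa$ can be removed. Fix a reference torus. Suppose that $\mathcal S_m(\kappa)$ has been chosen for $m<l$ so that $\Gamma_\kappa^{(m)}$ converges there, and put $\mathcal S_l=0$ for the moment. There are countably many kernel values. We can therefore let $\Lambda(\kappa)$ grow so fast that the functional with cutoffs $(\Lambda(\kappa),\kappa)$ differs from $\Gamma_\kappa$ by terms tending to zero. By (P), there is $C(\kappa)\in\mathcal C$ such that $\Gamma_\kappa^{(l)}+C(\kappa)$ converges.

By (\ref{wardkappa}), $\delta_\omega C(\kappa)$ converges as well. Split $\mathcal C$ into its gauge-invariant subspace and a fixed complement. Gauge variation is injective on the complement, which is finite-dimensional, so the component of $C(\kappa)$ in the complement converges. Define $\mathcal S_l(\kappa)$ to be the invariant component. Including it changes $\Gamma_\kappa^{(l)}$ by exactly $\mathcal S_l$, because its effect on $\hbar C_\Lambda(R)$ starts at order $\hbar^{l+1}$. The new $\Gamma_\kappa^{(l)}$ converges, which completes the induction.

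For any other torus, choose $\Lambda(\kappa)$ large enough for both tori and apply the first part of (P). All the limits inherit (\ref{wardkappa}). In the gapped case the identity passes to $L\to\infty$, since the momentum lattices become dense and the limiting kernels are continuous. This proves (B).

\subsection{Values of the anomaly coefficient}
\label{values}

We now consider one four-component field. In standard QED, $P(p)$ is unitary for $|p|=1$, and $N=0$ because a mass opens a gap. If (\ref{norm}) holds, then (i) and (ii) hold along the path $t\Gamma_1$, $0\leq t\leq1$. So $N=0$.

To see that the bound is optimal, keep only the traceless coefficient $d^{jk}=d_0\,\mathrm{diag}(-\frac12,-\frac12,1)$, with $|d_0|<2$. Then $\|\Gamma_1\|=|d_0|$ and $\alpha^0=1$. On the subspaces $\gamma_5=\pm1$,
\begin{equation}\label{example}
h_\pm(\bp)=(\pm1-\tfrac12d_0)(\sigma_1p_1+\sigma_2p_2)+(d_0\pm1)\,\sigma_3p_3 .
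\end{equation}
This is admissible for $|d_0|\neq1$. Up to a common sign, each block contributes the sign of the determinant of its velocity matrix, so
\begin{equation}
|N|=|\operatorname{sgn}(d_0+1)+\operatorname{sgn}(d_0-1)|=2\qquad\text{for }1<|d_0|<2 .
\end{equation}
One velocity has changed sign, and the two halves of the Dirac field now have the same handedness. By (A), the model is anomalous for every $M$.

For the general case, let $E_+$ be the bundle of positive eigenspaces of $h(\bp)$ over the unit sphere $S^2$, with projector $\Pi$. It has rank two because $h(-\bp)=-h(\bp)$. We use the standard relation $N=\pm c_1(E_+)$, with a universal sign \cite{volovik,yy}. To see it, deform $P$ linearly to $ip_4+|\bp|(2\Pi-1)$. Then $N$ is an additive function of the stable class of $E_+$, which is fixed by $c_1$, and both numbers are $\pm1$ for $h=\sigma_jp_j$.

Take $\alpha^0=1$ and $\alpha^j=J^j$, the spin-$3/2$ matrices. The eigenline of helicity $\lambda$ has Chern number $2\lambda$, up to a common sign, so $|N|=3+1=4$. Replacing $h$ by $-h$ reverses $N$. All five values in (C) therefore occur. We exclude the others in three steps. Since $E_+$ is isomorphic to any maximal subbundle on which the Hermitian form $h$ is positive, we may change basis freely. We may also make small perturbations, and linear changes of $\bp$, which alter at most the sign of $c_1$.

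\emph{Reduction to two components.} There is a vector $u\neq0$ with $u^\dagger\alpha^ju=0$ for $j=1,2,3$. This is a known consequence of the convexity of joint numerical ranges \cite{aup}, and it has a short proof here. Otherwise $\Phi^j(u)=u^\dagger\alpha^ju$ would map $\mathbb C^4\setminus0$ to $\mathbb R^3\setminus0$. The bundle $E_+$ has real rank four, so it has a nowhere vanishing section $u(\bp)$. As $\bp\cdot\Phi(u(\bp))>0$, the map $\Phi\circ u$ would have degree one. But it factors through $\mathbb C^4\setminus0$, where every two-sphere is contractible.

Let $y_j$ be a basis of $u^\perp$. Adding $\epsilon(y_ju^\dagger+uy_j^\dagger)$ to $\alpha^j$ keeps $u^\dagger\alpha^ju=0$ and, for small $\epsilon\neq0$, makes the $\alpha^ju$ linearly independent. Complete $u$ to a basis with vectors $u_k$ such that $u^\dagger\alpha^ju_k=\delta_{jk}$. In this basis
\begin{equation}\label{block}
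h(\bp)=\begin{pmatrix}0&\bp^T\\ \bp&\beta(\bp)\end{pmatrix},
\end{equation}
where $\beta$ is a Hermitian $3\times3$ matrix linear in $\bp$. The vectors $(1,0)$ and $(0,\bp)$ span a plane of signature $(1,1)$ whose positive line bundle is trivial. Its $h$-orthogonal complement is isomorphic to $\bp^\perp\otimes\mathbb C$ with the form $\beta$. So $c_1(E_+)=c_1(\mathcal L)$, where $\mathcal L$ is the positive line of $\beta$ on the complexified tangent planes of $S^2$.

\emph{The Chern number as an index.} Let $S=\operatorname{Re}\beta$, and write $v^T(\operatorname{Im}\beta)v'=\det(\mathbf y(\bp),v,v')$ with $\mathbf y$ linear. On the tangent plane, $\operatorname{Im}\beta$ is $T(\bp)$ times the area form, where $T(\bp)=\bp\cdot\mathbf y(\bp)$ is a quadratic form. Adding $\epsilon\bp$ to $\mathbf y$ makes $T$ nondegenerate. The change $\bp\to X\bp$, $v\to(X^T)^{-1}v$ preserves the shape of (\ref{block}) and replaces $T(\bp)$ by $T(X\bp)/\det X$. We may thus assume that $T$ is positive definite or a positive multiple of $p_1^2+p_2^2-p_3^2$.

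Split the complexified tangent bundle into its two circular polarizations $\mathcal L_\pm$. In this splitting
\begin{equation}\label{helicity}
\beta=\begin{pmatrix}\tau+T&z\\ \bar z&\tau-T\end{pmatrix},\qquad\tau^2<E^2\equiv T^2+|z|^2 ,
\end{equation}
where $\tau$ and $z$ are the trace and traceless parts of $S$ on the tangent plane, and $E>0$. Projection identifies $TS^2$ with $\mathcal L_+$, and we orient $S^2$ so that $c_1(\mathcal L_+)=2$. Under this identification, $z\in\mathcal L_+^{\otimes2}$ is a nonnegative multiple of the square of the top eigenvector of $S$.

The line $\mathcal L$ is spanned by $(E+T,\bar z)$ where $T\geq0$, and by $(z,E-T)$ where $T\leq0$. If $T$ is definite, then $\mathcal L\cong\mathcal L_+$ and $|N|=2$. Otherwise the projection $\mathcal L\to\mathcal L_+$ is invertible outside the two polar caps $T<0$, and inside them it is equivalent to $z$. Counting its zeros gives
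\begin{equation}\label{indices}
c_1(\mathcal L)=2-2\iota_+-2\iota_- ,
\end{equation}
where $\iota_\pm\in\frac12\mathbb Z$ are the Poincar\'e-Hopf indices of the top eigenline of $S$ around the boundaries of the caps. The antipodal map sends $S$ to $-S$. It exchanges the two perpendicular eigenlines, which have the same index, so $\iota_+=\iota_-$.

\emph{The index on one circle.} The boundary of the upper cap is $\bp\propto(\cos\vartheta,\sin\vartheta,1)$. There $\bp^\perp$ has the basis
\begin{equation}
v=\big(\cos\tfrac\vartheta2,\ \sin\tfrac\vartheta2,\ -\cos\tfrac\vartheta2\big),\qquad v'=\big(-\sin\tfrac\vartheta2,\ \cos\tfrac\vartheta2,\ -\sin\tfrac\vartheta2\big).
\end{equation}
In the chart $(p_1,p_2)$ of the cap, this is the coordinate frame rotated by $\vartheta/2$. Define
\begin{equation}
\zeta(\vartheta)=S(v,v)-S(v',v')+2iS(v,v').
\end{equation}
Since $T=0$ on the circle, (\ref{helicity}) shows that $S$ is indefinite on $\bp^\perp$, so $\zeta$ never vanishes. Also, $\zeta$ is linear in $\bp$ and quadratic in the half-angle functions. Hence $e^{2i\vartheta}\zeta$ is a polynomial of degree at most four in $e^{i\vartheta}$. By the argument principle, the winding number $n_\zeta$ of $\zeta$ satisfies $|n_\zeta|\leq2$.

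The form $S$ is positive on the line at angle $\frac12\arg\zeta$ in the frame $(v,v')$, and also on its top eigenline. The lines on which $S$ is positive form an interval, so these two line fields have the same index. Including the half turn of the frame, $\iota_+=\frac12(1+n_\zeta)$. Equation (\ref{indices}) now gives
\begin{equation}
c_1(E_+)=-2n_\zeta\in\{0,\pm2,\pm4\},
\end{equation}
which completes the proof of (C).

These results agree with Refs.~\cite{fg,vcs,ss} in the regime those works consider. The integer $N$ vanishes near $\Gamma_1=0$, so no order of an expansion in the coefficients can detect the anomalous regions. Local constancy of $N$ is also in line with the independence of one-loop anomalies from small Lorentz violation found in Refs.~\cite{cg,arias,salvio}. Anselmi \cite{anselmi} argued for all-orders cancellation in Lorentz-violating models whose one-loop anomalies coincide with those of the standard model. Example (\ref{example}) shows that such a coincidence with the Lorentz-invariant theory is not automatic. Nonrenormalization of the \emph{axial} anomaly has been proved for lattice Weyl semimetals with short-range interactions \cite{gmp}, whereas (B) concerns the gauge symmetry of a continuum theory with a dynamical photon.

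Finally, a maximal Chern number of four is familiar from the enumeration of band crossings protected by crystal symmetry \cite{schroeter}, although a single band can carry five \cite{alpin}. The proof of (C) gives this bound at half filling for every linear four-band crossing obeying (ii), with no symmetry assumed.

\section{Summary}
\label{summary}

We have determined when the minimal QED extension is free of gauge anomalies, exactly in its coefficients and to all loop orders. For admissible coefficients the only obstruction is $\sum_fq_f^3N_f$. When it vanishes, species by species or by cancellation, all the Ward identities can be imposed with counterterms of dimension at most four. This supplies the nonrenormalization theorem asked for in Ref.~\cite{delcima}. For one Dirac field the obstruction takes exactly five values. It vanishes for a gapped spectrum and throughout the ball $\|\Gamma_1\|<1$, while anomalous models lie arbitrarily close to that ball.

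The results are statements of Euclidean perturbation theory with a photon mass as IR regulator. We have not treated the removal of that mass, the infinite-volume limit for gapless fermions, or operators of dimension greater than four. The range of $N$ for fields with more than four components is also left open.

\end{document}
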